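\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ent}{\mathrm{Ent}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Consensus times for monotone rules by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $N$ agents with binary opinions who are updated one at a time, each
update applying a monotone Boolean function $f$ to a random sample of opinions.
Mossel determined the order of the expected time to consensus for every
non-constant $f$.  From the worst initial state it is $N\log N$, $N^2$, or
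$N^{2-1/m}$ for an integer $m\ge2$, and in the first two cases he found the
order from every initial state.

We give a short, self-contained proof of the whole theorem.  By the
Moore--Shannon inequality, the ratio of the birth and death probabilities of
the number of ones is monotone.  An induction on crossing counts then shows
that the expected time spent in any transient state is at most $4N$, and at
most the reciprocal of the absolute drift at that state.  This one bound holds
for all $f$ and replaces all estimates of the scale function.
\end{abstract}

\noindent\textbf{MSC 2020.} 60J10, 60K35, 91D30.

\smallskip
\noindent\textbf{Keywords.} consensus time, birth-death chain, crossing counts,
Moore--Shannon inequality, voter model.

\section{Introduction}
\label{sec:intro}

\subsection{Model and Main Results}

The model, the terminology and Theorem~\ref{thm:main} are due to
Mossel~\cite{Mossel}.  Our contribution is the proof.

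\paragraph{The dynamics.}
Fix a monotone non-constant rule $f:\{0,1\}^r\to\{0,1\}$.  Each of $N\ge2$
agents holds a bit.  In one step, $r+1$ agents are drawn independently and
uniformly, and the first overwrites its bit with the value of $f$ on the bits
of the other $r$.  Let $S_t$ be the number of ones after $t$ steps.  The
\emph{consensus time} is $T=\min\{t:S_t\in\{0,N\}\}$.  A subscript $s$ on $\Pp$
or $\E$ means that $S_0=s$, where always $1\le s\le N-1$, and we put
$\varphi(s)=\E_s[T]$.

\paragraph{Notation.}
The \emph{mean-field map} $g(p)$ is the mean of $f$ on independent
$\mathrm{Bern}(p)$ inputs, and $h(p)=g(p)-p$ is the \emph{drift}.  The
\emph{dual} of $f$ is $f^*(x)=1-f(\mathbf 1-x)$, where
$\mathbf 1=(1,\dots,1)$.  With $e_1,\dots,e_r$ the unit vectors, the
\emph{endpoint degrees} are
\[
D_0=\#\{i:f(e_i)=1\},\qquad D_1=\#\{i:f(\mathbf 1-e_i)=0\}.
\]
The endpoint $b\in\{0,1\}$ is \emph{attracting} if $D_b=0$, and $d_f(s)$ is the
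minimum of $|s-bN|$ over the attracting endpoints $b$.  A \emph{dictator} is a
rule of the form $f(x)=x_i$.

Suppose $(D_0,D_1)=(1,0)$ and $f(e_i)=1$.  Fixing $x_i=0$ in $f$ gives the
\emph{residual rule} $\tilde f$.  Its \emph{minterms} are the minimal sets of
coordinates on which ones force $\tilde f=1$, and $m=m(f)$ is the size of a
smallest minterm.  If $(D_0,D_1)=(0,1)$, put $m(f)=m(f^*)$.

We write $\Ent(p)=-p\log p-(1-p)\log(1-p)$ and $H_n=\sum_{k=1}^n1/k$.  The
positive constants $c$ and $C$, and those implied by $O$, $\Theta$ and
$\asymp$, may depend on $f$ but not on $N$ or $s$.

\begin{theorem}[Main result; Mossel~\cite{Mossel}]\label{thm:main}
Exactly one of the following cases applies to $f$.

\emph{(i) Non-degenerate: $D_0\ne1$ and $D_1\ne1$.}  For all $N$ and $s$,
\[
cN\bigl(1+\log d_f(s)\bigr)\;\le\;\varphi(s)\;\le\;CN\bigl(1+\log d_f(s)\bigr).
\]
Thus $\varphi(s)=O(N\log N)$, and this is the true order when $d_f(s)/N$ is
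bounded away from $0$.

\emph{(ii) Dictator: $D_0=D_1=1$.}  The rule is a dictator, the dynamics is
the voter model on the complete graph, and for all $N$ and $s$,
\[
\frac{N^2\Ent(s/N)}{2\log2}\;\le\;\varphi(s)\;\le\;N^2\Ent(s/N).
\]

\emph{(iii) Degenerate non-dictator: $\{D_0,D_1\}=\{0,1\}$.}  Here $m\ge2$ and
\[
\max_s\varphi(s)\;=\;\Theta\bigl(N^{2-1/m}\bigr).
\]
This order is attained at $s\asymp N^{(m-1)/m}$ if $D_0=1$, and at the mirror
states $N-s\asymp N^{(m-1)/m}$ if $D_1=1$.
\end{theorem}

The constants in~(ii) improve on the values $1/6$ and $2$ proved
in~\cite{Mossel}, and agree with the range found numerically there.

\subsection{AI Use}
This note was written by Claude, an AI model.  Its proofs have not been
verified by a human reader or by a proof assistant.

\subsection{Proof ideas}
The count $S_t$ is a birth-death chain, and $\varphi(s)$ is the sum over $j$ of
the expected time $G(s,j)$ spent at $j$.  Let $n_j^+$ and $n_j^-$ be the
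expected numbers of steps up and down from $j$, and list them in the order
\begin{equation}\label{eq:list}
0=n_0^+,\quad n_1^-,\ n_1^+,\quad n_2^-,\ n_2^+,\quad\dots,\quad
n_{N-1}^-,\ n_{N-1}^+,\quad n_N^-=0 .
\end{equation}
The main observation is that \emph{neighbouring terms of this list differ by at
most $1$}.  For $n_j^+$ and $n_{j+1}^-$ this holds because the crossings of an
edge alternate in direction.  For $n_j^-$ and $n_j^+$ it follows by induction
from the monotonicity of the birth-to-death ratio.  The observation gives at
once
\begin{equation}\label{eq:key}
G(s,j)\;\le\;\min\Bigl(4N,\ \frac1{|h(j/N)|}\Bigr)\qquad(1\le j\le N-1),
\end{equation}
with the convention $1/0=\infty$.

On summing~\eqref{eq:key}, a simple zero of the polynomial $h$ contributes
$N\log N$, and a zero of multiplicity $m\ge2$ contributes $N^{2-1/m}$.  It does
not matter where the zero lies or whether it attracts.  Markov's inequality
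then gives the dependence on $s$ in the upper bound of~(i).  The remaining
bounds come from optional stopping with the three functions $2^{-x}$, $(x-s)^2$
and $\Ent(x/N)$.

\subsection{Related work}
The only earlier proof of Theorem~\ref{thm:main} that we know is
Mossel's~\cite{Mossel}.  It writes $G$ in terms of the scale function and
estimates that function case by case: geometrically away from the zeros of $h$,
by Gaussian sums in a window around an interior zero, and on either side of a
crossover scale near a degenerate endpoint.  None of these estimates is needed
here, nor is the formula for $G$ or the classification of the sign patterns of
$h$.  We do take from~\cite{Mossel}, with proofs, the birth-death reduction,
the use of duality, the elementary Lemma~\ref{lem:endpoint}, and the comparison
of $G(s,j)$ with $G(j,j)$.

Lemma~\ref{lem:MS}, and the idea of proving it by conditioning on one input, go
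back to Moore and Shannon~\cite{MS56} for relay networks and to Birnbaum, Esary
and Saunders~\cite{BES61} for general monotone functions.  In~\cite{Mossel} the
inequality is derived by Fourier analysis, as a case of the Bernoulli
Poincar\'e inequality, and enters the estimates at the fixed points of $g$.
Our simplification comes from applying it at every $p$.

For particular rules, logarithmic consensus times per agent were proved earlier
by bounding the number of visits to each state.  Cruise and Ganesh~\cite{CG14}
treat supermajority rules by comparison with a biased walk.  Mukhopadhyay,
Mazumdar and Roy~\cite{MMR20} treat biased voter and majority rules using
branching processes.  Recursions for the crossing counts of a nearest-neighbour
walk are classical; see Harris~\cite{Harris52}.  Sums of reciprocal drifts also
bound hitting times in the variable drift theorem (see~\cite{Lengler}), whose
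usual form assumes a drift towards the target at every state.  Finally, the
entropy is the well-known diffusion approximation to the consensus time of the
voter model~\cite{KRB10}, which is why we choose it as a test function.

\subsection{Outline}
Section~\ref{sec:binary} contains the classification of rules, the
bound~\eqref{eq:key}, and parts~(i) and~(iii) of Theorem~\ref{thm:main}.
Part~(ii) is proved in Section~\ref{sec:dict}.

\section{The trichotomy and the non-dictator regimes}
\label{sec:binary}

Exchanging the names of the two opinions replaces $f$ by $f^*$, $S_t$ by
$N-S_t$ and $g(p)$ by $1-g(1-p)$.  It swaps $D_0$ with $D_1$, and changes
neither $T$ nor the distance to the nearest attracting consensus.  We call this
symmetry \emph{duality}.

\subsection{\texorpdfstring{Preliminaries on $g$ and the Moore--Shannon
inequality}{Preliminaries on g and the Moore-Shannon inequality}}

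We have $f(0,\dots,0)=0$, $f(\mathbf 1)=1$ and
$g(p)=\sum_xf(x)p^{|x|}(1-p)^{r-|x|}$, where $|x|=\sum_ix_i$.  So $g$ is a
polynomial, $0<g<1$ on $(0,1)$, and $g(p)=D_0p+O(p^2)$.  With duality this
gives
\begin{equation}\label{eq:ends}
h(0)=h(1)=0,\qquad h'(0)=D_0-1,\qquad h'(1)=D_1-1 .
\end{equation}

\begin{lemma}[Moore--Shannon inequality]\label{lem:MS}
On $(0,1)$ we have $p(1-p)g'\ge g(1-g)$, with strict inequality everywhere
unless $f$ is a dictator.  Consequently
\[
\theta(p)=\frac{(1-p)\,g(p)}{p\,(1-g(p))}
\]
is non-decreasing on $(0,1)$, and if $f$ is not a dictator then all zeros of
$h$ in $(0,1)$ are simple.
\end{lemma}

\begin{proof}
Put $Q[g]=p(1-p)g'-g(1-g)$.  Let $g_0$ and $g_1$ be the mean-field maps of the
restrictions $f_0\le f_1$ of $f$ to $x_i=0$ and $x_i=1$, and let
$I=g_1-g_0\in[0,1]$.  Substituting $g=pg_1+(1-p)g_0$ gives
\[
Q[g]\;=\;p\,Q[g_1]+(1-p)\,Q[g_0]+p(1-p)\,I(1-I).
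\]
Constant rules have $Q=0$, so $Q\ge0$ for every monotone rule by induction on
$r$.  If $f$ is not a dictator, take for $i$ a coordinate on which $f$ depends.
Then $f_1-f_0$ is not identically $0$, and it is not identically $1$ because
$f\ne x_i$.  Hence $0<I<1$ and $Q[g]>0$.

The consequences follow from $(\log\theta)'=Q[g]/\bigl(p(1-p)g(1-g)\bigr)$ and
from the fact that $Q[g]=p(1-p)h'(p)$ wherever $g(p)=p$.
\end{proof}

\subsection{Endpoint structure}

\begin{lemma}[Trichotomy]\label{lem:endpoint}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $D_0\ge1$ and $D_1\ge1$, then $f$ is a dictator and $D_0=D_1=1$.
Hence every other rule has an attracting endpoint, and the three cases of
Theorem~\ref{thm:main} partition the rules.
\item If $(D_0,D_1)=(1,0)$, then $m\ge2$ and
$(1-p)p^m\le h(p)\le2^r(1-p)p^m$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By monotonicity, $f(e_i)=1$ implies $f\ge x_i$, and $f(\mathbf 1-e_k)=0$
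implies $f\le x_k$.  Both can hold only if $i=k$ and $f=x_i$.

(b) Let $f(e_i)=1$.  Since $f\ge x_i$, conditioning on $x_i$ gives
$h=(1-p)\tilde g$, where $\tilde g$ is the mean-field map of $\tilde f$.  We
have $\tilde f\not\equiv0$ because $f$ is not a dictator, and $m\ge2$ because
$D_0=1$.  A smallest minterm gives $\tilde g\ge p^m$, and a union bound over
all minterms gives $\tilde g\le2^rp^m$.
\end{proof}

\subsection{The birth-death reduction}

Given the past and $S_t=j$, the old and new bits of the updating agent are
independent, with means $j/N$ and $g(j/N)$.  So $S_t$ is a Markov chain that
moves from $j$ to $j+1$ and to $j-1$ with probabilities
\[
\beta_j=\frac{N-j}{N}\,g(j/N),\qquad\delta_j=\frac jN\,\bigl(1-g(j/N)\bigr),
\]
and otherwise stays at $j$.  The states $0$ and $N$ are absorbing.  For
$0<j<N$ both probabilities are positive, so $\E_s[T]<\infty$; moreover
\[
\beta_j-\delta_j=h(j/N),\qquad\theta_j:=\beta_j/\delta_j=\theta(j/N).
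\]
For such $j$ let $G(s,j)=\sum_{t\ge0}\Pp_s(S_t=j)$.  Then
\begin{equation}\label{eq:green}
\varphi(s)=\sum_{j=1}^{N-1}G(s,j),\qquad
G(s,j)=\Pp_s(S\text{ visits }j)\;G(j,j),
\end{equation}
the second identity by the strong Markov property.  For a function $\psi$ on
$\{0,\dots,N\}$ put
$\Lop\psi(j)=\beta_j\bigl(\psi(j+1)-\psi(j)\bigr)
+\delta_j\bigl(\psi(j-1)-\psi(j)\bigr)$.
Optional stopping at any stopping time $\tau\le T$ gives Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E_s[\psi(S_\tau)]-\psi(s)\;=\;\E_s\sum_{t<\tau}\Lop\psi(S_t).
\end{equation}

\subsection{Estimates on the crossing counts}

Fix $s$, and let $n_j^\pm$ be the expected number of steps from $j$ to $j\pm1$.
Thus $n_0^+=n_N^-=0$, while $n_j^+=\beta_jG(s,j)$ and $n_j^-=\delta_jG(s,j)$
for $0<j<N$.  The formulas for $\beta_j$ and $\delta_j$ give
\begin{equation}\label{eq:two}
n_j^+-n_j^-=h(j/N)\,G(s,j),\qquad
\frac{n_j^+}{N-j}+\frac{n_j^-}{j}=\frac{G(s,j)}{N}.
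\end{equation}

\begin{lemma}[Crossing lemma]\label{lem:cross}
Neighbouring terms of the list~\eqref{eq:list} differ by at most $1$, and the
bound~\eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Along any path the steps $j\to j+1$ and $j+1\to j$ alternate, so
$|n_j^+-n_{j+1}^-|\le1$ for $0\le j<N$.

We prove $n_j^+-n_j^-\le1$ for $j=N-1,\dots,1$ by downward induction.  Since
$n_j^+=\theta_jn_j^-$, we may assume $\theta_j>1$.  Observe that
$(\theta_j-1)\,n_{j+1}^-\le1$.  Indeed, the left side is $0$ if $j=N-1$, and
otherwise Lemma~\ref{lem:MS} and the induction hypothesis bound it by
$(\theta_{j+1}-1)\,n_{j+1}^-=n_{j+1}^+-n_{j+1}^-\le1$.  Therefore
\[
\theta_j\,(n_j^+-n_j^-)\;=\;(\theta_j-1)\,n_j^+
\;\le\;(\theta_j-1)(1+n_{j+1}^-)\;\le\;\theta_j ,
\]
which completes the induction.  By duality also $n_j^--n_j^+\le1$.

The first identity in~\eqref{eq:two} now gives $|h(j/N)|\,G(s,j)\le1$.
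Counting from the two ends of the list gives $n_j^-\le2j$ and
$n_j^+\le2(N-j)$, so the second identity gives $G(s,j)\le4N$.
\end{proof}

\begin{corollary}[Worst-case bound]\label{cor:sum}
Suppose $h\not\equiv0$, and let $\mu$ be the largest multiplicity of a zero of
$h$ in $[0,1]$.  Then
\[
\max_s\varphi(s)\;\le\;\sum_{j=1}^{N-1}G(j,j)\;\le\;
\begin{cases}
CN\log N,&\mu=1,\\
CN^{2-1/\mu},&\mu\ge2.
\end{cases}
\]
\end{corollary}

\begin{proof}
The first inequality follows from~\eqref{eq:green}.  Let $Z$ be the finite set
of zeros of $h$ in $[0,1]$.  Then $|h(p)|\ge c\dist(p,Z)^\mu$ on $[0,1]$, by
factoring $h$ near each zero and by compactness elsewhere.  For each integer
$k\ge0$, at most $2|Z|$ states $j$ have $\lfloor N\dist(j/N,Z)\rfloor=k$.  Put
$K=N^{(\mu-1)/\mu}\ge1$.  Using the first bound in~\eqref{eq:key} when $k\le K$
and the second when $k>K$,
\[
\sum_jG(j,j)\;\le\;CNK+C\sum_{K<k\le N}(N/k)^\mu .
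\]
For $\mu=1$ the right side is $O(N\log N)$.  For $\mu\ge2$ the last sum is at
most $2N^\mu K^{1-\mu}=2NK$, and $NK=N^{2-1/\mu}$.
\end{proof}

\subsection{The non-degenerate theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Lower bound.}  After passing to the dual if necessary, the endpoint $1$
is attracting and $\Pp_s(S_T=N)\ge\frac12$.  This is clear if both endpoints
attract.  If only one does, we may assume $D_1=0$ and $D_0\ge2$.  Then
$\theta_j\ge\theta(0+)=D_0\ge2$ by Lemma~\ref{lem:MS}, so $\psi(x)=2^{-x}$
satisfies $\Lop\psi(j)=2^{-j}(\delta_j-\beta_j/2)\le0$,
and~\eqref{eq:dynkin} gives $\Pp_s(S_T=0)\le2^{-s}\le\frac12$.

A path from $s$ to $N$ steps up from each of $s,\dots,N-1$, so
$n_j^+\ge\frac12$ for these $j$.  By~\eqref{eq:two},
\[
\varphi(s)\;\ge\;\sum_{j=s}^{N-1}\frac{N\,n_j^+}{N-j}\;\ge\;\frac N2\,H_{N-s}
\;\ge\;\frac N4\bigl(1+\log d_f(s)\bigr),
\]
since $N-s\ge d_f(s)$ and $H_n\ge\max(1,\log n)$.

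\smallskip\noindent\emph{Upper bound.}  By duality it suffices to show that
$\varphi(s)\le CN(1+\log s)$ whenever $D_0=0$.  In that case,
by~\eqref{eq:ends}, there is $\varepsilon\in(0,1)$ with $h(p)\le-p/2$ on
$[0,\varepsilon]$.  For real $0<a\le\varepsilon N$, the chain stopped on
entering $[a,N]$ is then a non-negative supermartingale, so it enters $[a,N]$
with probability at most $s/a$.  Also~\eqref{eq:key} gives $G(j,j)\le2N/j$ for
$j\le\varepsilon N$.  Hence, by~\eqref{eq:green},
\[
\varphi(s)\;\le\;\sum_{j\le\varepsilon N}\min\Bigl(1,\frac sj\Bigr)\frac{2N}{j}
\;+\;\frac{s}{\varepsilon N}\sum_{j>\varepsilon N}G(j,j).
\]
The first term is at most $2N(H_s+1)\le2N(2+\log s)$.  All zeros of $h$ in
$[0,1]$ are simple, by~\eqref{eq:ends} and Lemma~\ref{lem:MS}, so
Corollary~\ref{cor:sum} bounds the second term by $Cs\log N$.  Finally
$s\log N=s\log s+s\log(N/s)\le N\log s+N$.
\end{proof}

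\subsection{The degenerate theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By duality assume $(D_0,D_1)=(1,0)$, and put $K=N^{(m-1)/m}$.

\smallskip\noindent\emph{Lower bound.}  Let $s\le N/2$, let $\tau\le T$ be the
hitting time of $\{0,2s\}$, and take $\psi(x)=(x-s)^2$.  For $0<j<2s$ we have
$\delta_j\le2s/N$ and, by Lemma~\ref{lem:endpoint}(b),
$0\le h(j/N)\le C(s/N)^m=C(s/K)^m/N$.  So
\[
\Lop\psi(j)\;=\;2\delta_j+\bigl(2(j-s)+1\bigr)\,h(j/N)
\;\le\;\frac{Cs}{N}\bigl(1+(s/K)^m\bigr).
\]
As $\psi(s)=0$ and $\psi(S_\tau)=s^2$, formula~\eqref{eq:dynkin} yields
\[
\varphi(s)\;\ge\;\E_s[\tau]\;\ge\;\frac{c\,Ns}{1+(s/K)^m}.
\]
The right side has order $NK=N^{2-1/m}$ whenever $s\asymp K$.  Such $s$ are at
most $N/2$ for large $N$, and $s=\lceil K/4\rceil$ is at most $N/2$ for every
$N\ge2$.

\smallskip\noindent\emph{Upper bound.}  By Lemma~\ref{lem:endpoint}(b), the
zeros of $h$ in $[0,1]$ are $0$, of multiplicity $m\ge2$, and $1$, which is
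simple.  Apply Corollary~\ref{cor:sum} with $\mu=m$.
\end{proof}

\section{The dictator case}
\label{sec:dict}

If $D_0=D_1=1$, then $f$ is a dictator by Lemma~\ref{lem:endpoint}(a).  An
update then copies the bit of a uniform agent, which is the voter model, and
$\beta_j=\delta_j=j(N-j)/N^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\ell(x)=x\log x$, with $\ell(0)=0$, and take
\[
\psi(x)\;=\;N^2\Ent(x/N)\;=\;N\bigl(\ell(N)-\ell(x)-\ell(N-x)\bigr).
\]
Since $\ell''(x)=1/x$, for every integer $j\ge1$ we have
\[
w_j:=j\bigl(\ell(j+1)-2\ell(j)+\ell(j-1)\bigr)
=j\int_{-1}^1\frac{1-|u|}{j+u}\,du
=\int_0^1\frac{2(1-u)}{1-u^2/j^2}\,du .
\]
The last expression shows that $1\le w_j\le w_1=2\log2$.  Hence, for $0<j<N$,
\[
-\Lop\psi(j)\;=\;\frac{N-j}{N}\,w_j+\frac jN\,w_{N-j}\;\in\;[1,\,2\log2].
\]
As $\psi(0)=\psi(N)=0$, formula~\eqref{eq:dynkin} with $\tau=T$ gives
$\varphi(s)\le\psi(s)\le(2\log2)\,\varphi(s)$.
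\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[The exact value]
The crossing counts also recover the exact formula recorded in~\cite{Mossel}.
For a dictator $S_t$ is a martingale, so $\Pp_s(S_T=0)=1-s/N$.  This
probability equals $n_{j+1}^--n_j^+$ for $0\le j<s$, and $n_j^+=n_j^-$ for
$0<j<N$.  So for $j\le s$ we get $n_j^-=j(1-s/N)$, that is,
$G(s,j)=N(N-s)/(N-j)$.  By duality $G(s,j)=Ns/j$ for $j\ge s$.  Summing,
\[
\varphi(s)=N(N-s)(H_{N-1}-H_{N-s-1})+Ns\,(H_{N-1}-H_s).
\]
\end{remark}

\begin{thebibliography}{9}

\bibitem{BES61}
Z.~W. Birnbaum, J.~D. Esary and S.~C. Saunders.
Multi-component systems and structures and their reliability.
\emph{Technometrics} 3 (1961), 55--77.

\bibitem{CG14}
J.~Cruise and A.~Ganesh.
Probabilistic consensus via polling and majority rules.
\emph{Queueing Systems} 78 (2014), 99--120.

\bibitem{Harris52}
T.~E. Harris.
First passage and recurrence distributions.
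\emph{Trans. Amer. Math. Soc.} 73 (1952), 471--486.

\bibitem{KRB10}
P.~L. Krapivsky, S.~Redner and E.~Ben-Naim.
\emph{A Kinetic View of Statistical Physics}.
Cambridge University Press, 2010.

\bibitem{Lengler}
J.~Lengler.
Drift analysis.
arXiv:1712.00964, 2017.

\bibitem{MS56}
E.~F. Moore and C.~E. Shannon.
Reliable circuits using less reliable relays, Part~I.
\emph{J. Franklin Inst.} 262 (1956), 191--208.

\bibitem{Mossel}
E.~Mossel.
Consensus times for monotone aggregation dynamics.
arXiv:2609.04468, 2026.

\bibitem{MMR20}
A.~Mukhopadhyay, R.~R. Mazumdar and R.~Roy.
Voter and majority dynamics with biased and stubborn agents.
arXiv:2003.02885, 2020.

\end{thebibliography}

\end{document}
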